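\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Fix}{\operatorname{Fix}}
\renewcommand{\a}{\alpha}
\newcommand{\e}{\epsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}
\title[Flag-transitive generalized quadrangles]{Flag-transitive generalized quadrangles\\ and groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cQ$ be a finite thick generalized quadrangle of order $(s,t)$ with a flag-transitive automorphism group $G$, whose socle is a simple group of Lie type in characteristic $p$. Burness, Feng and Lu have shown that $\cQ$ is classical if $G$ is primitive on points and on lines. We prove that $\cQ$ is classical with no primitivity assumption, provided that $(s,t)\not\equiv\pm(1,-1)\pmod p$. The proof uses neither a classification of maximal subgroups nor machine computation. We also show, with no condition on $(s,t)$, that the socle of a flag-transitive group is never an alternating group of large degree or a classical group of large dimension.
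\end{abstract}
\maketitle

\section{Introduction}

A finite \emph{generalized quadrangle} of order $(s,t)$ is a point-line geometry with $s+1$ points on each line and $t+1$ lines on each point, whose incidence graph has diameter $4$ and girth $8$. It is \emph{thick} if $s,t\ge2$. The \emph{classical} examples are the buildings of ${\rm PSp}_4(q)$, ${\rm U}_4(q)$ and ${\rm U}_5(q)$, with either choice of points and lines. Their automorphism groups are transitive on \emph{flags}, that is, on incident point-line pairs. The converse is a long-standing problem.

\begin{conj}[Kantor \cite{Ka}]
Up to duality, there are just two non-classical finite thick flag-transitive generalized quadrangles, of orders $(3,5)$ and $(15,17)$.
\end{conj}

The conjecture has been verified under several stronger symmetry conditions, including distance-transitivity \cite{BvM} and local $2$-transitivity \cite{BLS}. For groups that are primitive on both points and lines, Bamberg et al.\ \cite{BGMRS} reduced it to almost simple groups of Lie type. Burness, Feng and Lu \cite[Theorem 2]{BFL} recently settled this last case: a quadrangle with a flag-transitive, point-primitive and line-primitive group whose socle is of Lie type is classical. They work through the possible pairs of maximal subgroups, partly by computer.

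Our main result removes both primitivity hypotheses from their theorem, outside two of the $p^2$ residue classes of $(s,t)$ modulo the characteristic $p$ (one class if $p=2$).

\begin{theorem}\label{t:main}
Let $\cQ$ be a finite thick generalized quadrangle of order $(s,t)$ with a flag-transitive automorphism group $G$, whose socle is a finite simple group of Lie type in characteristic $p$. If $p$ does not divide $\gcd(s+t,st+1)$, or equivalently if
\[
(s,t)\not\equiv\pm(1,-1)\pmod p,
\]
then $\cQ$ is classical.
\end{theorem}

Here the groups ${\rm Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded as ${\rm L}_2(9)$, ${\rm U}_3(3)$ and ${\rm L}_2(8)$, and the Tits group is regarded as sporadic. The following special cases are immediate.

\begin{corol}
Let $G$ be flag-transitive on $\cQ$, with simple socle of Lie type in characteristic $p$. Then $\cQ$ is classical if $s=t$ and $p$ is odd, or if $st$ is even and $p=2$, or if the number of points or of lines is prime to $p$.
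\end{corol}

Our second theorem needs no condition on $(s,t)$. For point-primitive groups, explicit versions are given in \cite{BGMRS} and \cite[Remark 1]{BFL}.

\begin{theorem}\label{t:rank}
There is an absolute constant $n_0$ such that no flag-transitive automorphism group of a finite thick generalized quadrangle has socle $A_n$, or a simple classical group of dimension $n$, with $n>n_0$.
\end{theorem}

\begin{remk}
Consequently, with finitely many exceptions, a counterexample to Kantor's conjecture with an almost simple group has socle of Lie type and bounded rank, in a characteristic dividing $\gcd(s+t,st+1)$. We have not been able to settle this remaining case, so Theorem \ref{t:main} does not contain the theorem of \cite{BFL}. The excluded residue classes do occur, through the exceptional actions of ${\rm U}_4(2)$ on ${\rm W}(3,3)$ and of ${\rm PSp}_4(3)$ on ${\rm Q}^-(5,2)$.
\end{remk}

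We now outline the proof of Theorem \ref{t:main}. Let $X$ be the socle and let $R$ be a Sylow $p$-subgroup of a flag stabilizer in $X$. If $p\nmid s+t$, then one eigenspace of the collinearity graph gives a direct summand of the permutation module over $\mathbb{Z}_p$. This turns Benson's congruence \cite{Be} into an equality for elements of order $p$. In Section \ref{s:red} we combine this with the Borel--Tits theorem to show that $R$ is either a Sylow subgroup of $X$ or trivial. The first case leads to the building of $X$ (Section \ref{s:syl}) and the second is eliminated arithmetically (Section \ref{s:triv}). Theorem \ref{t:rank} is proved in Section \ref{s:rank}.

Benson's method has been applied to automorphisms of prime order by Afton and Swartz \cite{AS}, and our sharpening uses the Brauer construction as in \cite{Br}. Subgroups containing a unipotent radical are studied in detail by Timmesfeld \cite{Ti}; we prove the small part that we need. The use of fixed points in Section \ref{s:rank} follows \cite{BPP,BFL}.

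\section{Preliminaries}

\subsection{Generalized quadrangles}
Our reference is \cite{PT}. For a quadrangle $\cQ$ of order $(s,t)$ with $s,t\ge1$, put
\[
S=s+1,\quad T=t+1,\quad Y=st+1,\quad z=s+t,
\]
so that $ST=Y+z\le 2Y$. There are $v=SY$ points, $b=TY$ lines and $STY$ flags, and $z$ divides $stY$. If $\cQ$ is thick, then $s\le t^2$ and $t\le s^2$, whence
\begin{equation}\label{e:hig}
z\le (st)^{2/3}+(st)^{1/3}.
\end{equation}
A non-classical thick quadrangle has $s,t\ge4$ or $\{s,t\}=\{3,5\}$; see \cite[Chapter 6]{PT}.

For a group $H$ of automorphisms, $\Fix(H)$ denotes the subgraph of the incidence graph on the fixed points and lines. Paths of length at most $3$ are determined by their ends. So if $H$ fixes a point and a line, then it fixes a flag and $\Fix(H)$ is connected of diameter at most $4$. It is then a tree, a grid, a dual grid or a thick subquadrangle \cite[2.3.1, 2.4.1]{PT}. If $H$ is a $p$-group, then each vertex has the same valency modulo $p$ in $\Fix(H)$ as in $\cQ$.

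\subsection{Elements of order $p$}
Let $M$ be the matrix whose $(x,y)$ entry is the number of lines containing the points $x$ and $y$. Its eigenvalues are $ST$ (on the constants), $z$ and $0$. Let $\chi$ be the character of the $z$-eigenspace. Then $\chi(1)=stST/z$, and the dual matrix on lines gives the same character. For an automorphism $g$, let $\varphi(g)$ be the number of flags $(x,m)$ with $x^g\in m$. Taking the trace of $gM$ gives Benson's formula
\begin{equation}\label{e:ben}
\varphi(g)=ST+z\chi(g).
\end{equation}
If $\mathcal U$ is a normal subset of a flag-transitive group and $(\a,\ell)$ is a flag, then
\begin{equation}\label{e:count}
\sum_{g\in\mathcal U}\varphi(g)=STY\cdot|\{g\in\mathcal U:\a^g\in\ell\}|.
\end{equation}
For a prime $p\nmid z$, define
\[
(\omega,\omega')=\begin{cases}(Y,ST)&\text{if $p\mid Y$}\\ (ST,Y)&\text{otherwise.}\end{cases}
\]
Note that $p\nmid\omega'$.

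\begin{lem}\label{l:exact}
Let $p\nmid z$ and let $g$ be an automorphism of order $p$.
\begin{itemize}
\item[(i)] If $g$ fixes no flag, then $\varphi(g)=\omega$.
\item[(ii)] If $\cQ$ is thick, then $\Fix(g)$ is not a subquadrangle of order $(s,t')$ with $t'\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\mathbf J$ for the all-ones matrix. If $p\nmid Y$, set $\pi=(M-TY^{-1}\mathbf J)/z$, the projection onto the $z$-eigenspace. If $p\mid Y$, set $\pi=(M-S^{-1}\mathbf J)/z$, the projection onto the sum of this space and the constants. In each case $\pi$ is an idempotent over $\mathbb{Z}_p$ commuting with $g$, so its image is a sum of trivial and free $\mathbb{Z}_p\langle g\rangle$-modules. The trace of $g\pi$ is the number of trivial summands. By the Brauer construction \cite{Br}, this is the rank modulo $p$ of the submatrix of $\pi$ indexed by the fixed points.

In (i), $g$ fixes no point or no line, and by duality we may assume the former. Then $\chi(g)=0$ if $p\nmid Y$, and $\chi(g)=-1$ if $p\mid Y$. Now apply \eqref{e:ben}.

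Suppose that (ii) fails. Then $t'<t$ and $t'\equiv t\pmod p$, so the submatrix is congruent modulo $p$ to the corresponding idempotent for $\Fix(g)$. Hence $\chi(g)=st'S(t'+1)/(s+t')$. A non-fixed point $x$ is collinear with a fixed point on each of two disjoint fixed lines, and $x^g$ is collinear with the same two points. If $x$ and $x^g$ were collinear, their line would contain both of these points, so it would belong to $\Fix(g)$, and so would $x$. Therefore only fixed points contribute to $\varphi(g)$, and $\varphi(g)=TS(st'+1)$. Now \eqref{e:ben} gives $(t+1)(s+t')=(s+t)(t'+1)$. This says that $(s-1)(t-t')=0$, a contradiction.
\end{proof}

\begin{lem}\label{l:normal}
Let $p\nmid z$ and let $H$ act flag-transitively on $\cQ$, which need not be thick. Then a normal elementary abelian $p$-subgroup $O$ of $H$ that is semiregular on flags is trivial.
\end{lem}

\begin{proof}
Suppose $O\ne1$. Since $|O|$ divides $\omega\omega'$, it divides $\omega$. By \eqref{e:count} with $\mathcal U=O\setminus\{1\}$ and Lemma \ref{l:exact}(i), $\omega'$ divides $|O|-1$. Thus $\omega'<\omega$, so $\omega=ST\le2Y$ and $|O|=ST$. Then $Y$ divides $z-1$, which is impossible because $0<z-1<Y$.
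\end{proof}

\subsection{Groups of Lie type}
Let $X$ be a simple group of Lie type in characteristic $p$, with Sylow $p$-subgroup $U$, Weyl group $W$ and set of Coxeter nodes $\Pi$. For $J\subseteq\Pi$, let $P_J$ be the standard parabolic subgroup and set $U_J=O_p(P_J)$, so $U_\emptyset=U$ and $U_\Pi=1$. A \emph{radical} is a conjugate of some $U_J$. We use the following standard facts; see \cite[Chapter 2]{Ca} and \cite[Sections 2.6, 3.1]{GLS}.
\begin{itemize}
\item[(L1)] (Borel--Tits) A $p$-subgroup $R$ with $R=O_p(N_X(R))$ is a radical.
\item[(L2)] The radicals contained in $U$ are the $U_J$, and these are pairwise non-conjugate. Moreover, $N_X(U_J)=P_J$ and $U_JU_K=U_{J\cap K}$.
\item[(L3)] If $P,P'$ are parabolic with radicals $V,V'$, then $(P\cap P')V$ is parabolic with radical $(P\cap V')V$.
\item[(L4)] $O^{p'}(P_J/U_J)$ is a central product of groups of Lie type, one for each connected component of $J$. A factor of rank at least $2$ is generated by the conjugates of any root subgroup.
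\item[(L5)] If $U\le H\le X$, then $O^{p'}(P_J)\le H\le P_J$ for a unique $J$.
\end{itemize}
A \emph{maximal radical} of $H\le X$ is maximal among the radicals of $X$ that lie in $H$. By (L2), each Sylow $p$-subgroup of $H$ contains exactly one of them, so they are all conjugate in $H$.

\begin{lem}\label{l:rad}
Suppose $H\le X$ contains a nontrivial radical but no Sylow $p$-subgroup of $X$. Then the intersection of the maximal radicals of $H$ contains a nontrivial radical.
\end{lem}

\begin{proof}
We may assume that $V=U_K$ is a maximal radical of $H$, where $\emptyset\ne K\ne\Pi$. Let $K^*$ consist of $K$ and all nodes not joined to $K$. The diagram is connected, so $K^*\ne\Pi$. We show that $U_{K^*}\le V'=V^h$ for each $h\in H$.

Put $P=P_K$ and $P'=P^h$. By maximality $(P\cap V')V=V$, so $P=(P\cap P')V$ by (L3). Thus $P$ normalizes $H_1=\langle V,V'\rangle\le H$, and $H_1$ is normal in $H_1P=P_J$ for some $J\supseteq K$. Suppose a component $J_0$ of $J$ meets both $K$ and $J\setminus K$. Then the image of $H_1$ in $P_J/U_J$ contains a root subgroup of the factor belonging to $J_0$, so it contains this factor by (L4). Hence $H_1$ contains $U_{K\setminus J_0}>V$, contrary to maximality. Therefore $J\subseteq K^*$, and $V'\le U^y$ for some $y\in P_{K^*}$. By (L2), $V'=U_K^y\ge U_{K^*}$.
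\end{proof}

\section{Sylow subgroups of flag stabilizers}\label{s:red}

Until the end of Section \ref{s:triv}, we assume that $(\cQ,G)$ is a counterexample to Theorem \ref{t:main}, with socle $X$. In particular $s,t\ge3$. Fix a flag $(\a,\ell)$ and a Sylow $p$-subgroup $R$ of $X_{\a,\ell}$. By Sylow's theorem, $N_G(R)$ is transitive on the flags of $\Fix(R)$. So $\Fix(R)$ is either a star or a possibly thin subquadrangle.

If $p\mid z$, then $p\nmid Y$ by hypothesis. Since $z\mid stY$, it follows that $p$ divides both $s$ and $t$. The number of flags is then prime to $p$, and $R$ is a Sylow subgroup of $X$. In this section we prove the following.

\begin{prop}\label{p:red}
Either $R$ is a Sylow $p$-subgroup of $X$, or $R=1$ and $p\nmid z$.
\end{prop}

For the rest of the section, suppose that $R\ne1$ is not a Sylow subgroup of $X$. Then $p\nmid z$.

\begin{lem}\label{l:kernel}
If $X_\ell$ contains no Sylow $p$-subgroup of $X$, then no nontrivial maximal radical of $X_\ell$ fixes a point of $\ell$. The dual statement also holds.
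\end{lem}

\begin{proof}
Suppose that one does. The group $G_\ell$ permutes the maximal radicals of $X_\ell$ and is transitive on $\ell$. So by Lemma \ref{l:rad}, a nontrivial radical $V$ fixes every point of $\ell$. Its normalizer contains a Sylow subgroup $U_1$ of $X$, and $U_1$ fixes no line. Hence $p\mid b$ and $p\nmid t$, so every point of $\ell$ lies on a second line of $\Fix(V)$.

If $\Fix(V)$ is a tree, then its centre is $\ell$, which is therefore fixed by $U_1$. If it is a grid whose two families of lines have different sizes, then $t\equiv1\pmod p$, and $U_1$ acts on a family of $s+1$ lines without fixing any of them. This gives $p\mid z$. Both are impossible, so $\Fix(V)$ is a subquadrangle of order $(s,t')$ with $t'\ge1$. The fixed structure of an element of order $p$ in $V$ then has the same form, contradicting Lemma \ref{l:exact}(ii).
\end{proof}

\begin{lem}
$\Fix(R)$ is not a subquadrangle.
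\end{lem}

\begin{proof}
Suppose it has order $(s',t')$, so that $s'+t'\equiv z\pmod p$. Every $p$-subgroup of $N_X(R)/R$ is semiregular on the flags of $\Fix(R)$. Applying Lemma \ref{l:normal} to $\Omega_1(Z(O_p(N_X(R))/R))$, we obtain $R=O_p(N_X(R))$. So $R$ is a radical by (L1).

Let $V_\a$ and $V_\ell$ be maximal radicals of $X_\a$ and $X_\ell$ containing $R$. By Lemma \ref{l:kernel}, both contain $R$ properly. Write $O^{p'}(N_X(R)/R)=L_1\cdots L_k$ as in (L4). Then $V_\a/R$ contains the centre $Z_\a$ of a Sylow $p$-subgroup of some $L_i$, and $V_\ell/R$ contains the centre $Z_\ell$ of a Sylow $p$-subgroup of some $L_j$.

If $i=j$, then $Z_\a$ and $Z_\ell$ are conjugate. So $Z_\a$ fixes a point and a line of $\Fix(R)$, and hence a flag, which is absurd. If $i\ne j$, take nontrivial elements $x\in Z_\a$ and $y\in Z_\ell$. They commute, so the distinct points $\a$ and $\a^y$ both lie on the distinct lines $\ell$ and $\ell^x$, which is also absurd.
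\end{proof}

\begin{lem}
$\Fix(R)$ is not a star.
\end{lem}

\begin{proof}
By duality, suppose that $\a$ is its only point. Then $p\mid s$ and $p\nmid v$, so we may assume $R<U\le X_\a$. It follows that $p\mid T$. Every $X$-orbit of points contains a point fixed by $U$, and $\a$ is the only such point. So $X$ is point-transitive and $X_\a\ge N_X(U)$, say $X_\a=P_I$. Since $p\nmid S$, every $p$-subgroup of $X_\ell$ fixes a point of $\ell$. In particular $R$ is a Sylow subgroup of $X_\ell$, and Lemma \ref{l:kernel} shows that no nontrivial radical fixes a line.

Let $A$ be the collinearity matrix. Then
\[
A^2=sT\mathbf I+(s-1)A+T(\mathbf J-\mathbf I-A)\equiv-A\pmod p.
\]
Pull $A$ back to the chambers of the building of $X$. The result is $\tilde A=\sum_{w\in\Omega}A_w$, where the $A_w$ are the standard basis elements of the Hecke algebra and $\Omega$ is a union of $W_I$-double cosets. As $|P_I:P_\emptyset|\equiv1\pmod p$, we have $\tilde A^2\equiv-\tilde A$. Modulo $p$ we are in the $0$-Hecke algebra \cite{No}, where $A_xA_y=\pm A_{x*y}$ and the Demazure product $x*y$ lies above $x$ and $y$ in the Bruhat order.

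Let $w\in\Omega$ have minimal length. Then $w=x*y$ with $x,y\in\Omega$, which forces $x=y=w$. From $w*w=w$ we see that $w$ is the longest element of some $W_K$. A conjugate of $U_K$ therefore fixes two collinear points, and hence a line. So $K=\Pi$ and $\Omega=\{w\}$. Thus $I=\emptyset$: the points are the chambers, and collinearity is opposition.

Not all points are collinear, so $|\Pi|\ge2$. Take two chambers on a panel of size $q_i+1$. They are not collinear, and exactly $|U|(1-1/q_i)$ chambers are opposite to both. Hence $T=|U|(1-1/q_i)$. Since $sT=|U|$, we get $s=q_i/(q_i-1)\le2$, a contradiction.
\end{proof}

This completes the proof of Proposition \ref{p:red}.

\section{Proof of Theorem \ref{t:main}: Parabolic stabilizers}\label{s:syl}

\begin{prop}\label{p:syl}
$R$ is not a Sylow $p$-subgroup of $X$.
\end{prop}

\begin{proof}
Suppose $R=U$. By (L5), each vertex $x$ of $\Fix(U)$ has a \emph{type} $I(x)\subseteq\Pi$ with $O^{p'}(P_{I(x)})\le X_x\le P_{I(x)}$. Two distinct neighbours $y,y'$ of $x$ in $\Fix(U)$ determine $x$, so
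\begin{equation}\label{e:type}
I(y)\cap I(y')\subseteq I(x).
\end{equation}
Put $I=I(\a)$ and $J=I(\ell)$. The group $N=N_G(U)$ induces a group $\Gamma$ of symmetries of the Coxeter diagram, which permutes the types. Let $\Gamma_\a$ and $\Gamma_\ell$ be the images of $N_\a$ and $N_\ell$.

\emph{Step 1. Neither of $I$ and $J$ contains the other.} If $I=J$, then $O^{p'}(P_I)$ is normal in $\langle G_\a,G_\ell\rangle=G$ and fixes a point, which is impossible. Suppose $I\subsetneq J$. Then $O^{p'}(P_I)$ is normal in $G_\a$ and fixes $\ell$, so all $T$ lines on $\a$ lie in $\Fix(U)$. By \eqref{e:type}, a node of $J\setminus I$ has at least $T\ge4$ images under $\Gamma_\a$. But $\Gamma$ has orbits of length at most $3$. The other inclusion is dual.

\emph{Step 2. $X_\a=P_I$ and $X_\ell=P_J$.} By Step 1 and \eqref{e:type}, distinct neighbours of a vertex in $\Fix(U)$ have distinct types. Suppose $\Fix(U)$ is not a star. Then $\Gamma_\a$ fixes $I$ and moves $J$, while $\Gamma_\ell$ fixes $J$ and moves $I$. So the diagram is $D_4$ and $\Gamma=S_3$. A set of nodes that is invariant under triality is $\Gamma$-invariant, so $|\Gamma_\a|=|\Gamma_\ell|=2$ and $\Fix(U)$ is an $8$-cycle. Now $N$ induces a $2$-group on this cycle, so $3$ divides $|\Gamma_\a|$, a contradiction. Hence $\Fix(U)$ is a star. Since $N_X(U)$ preserves types, it fixes every vertex of the star, and the claim follows.

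\emph{Step 3. Identification of $\cQ$.} Let $i\in I\setminus J$ and $j\in J\setminus I$. The images of $\a$ and $\ell$ under the dihedral group $W_{\{i,j\}}$ of order $2m_{ij}$ form a cycle of length $2m_{ij}$, so $m_{ij}\ge4$. The diagram has at most one multiple bond, whence $I\setminus J=\{i\}$ and $J\setminus I=\{j\}$. A nontrivial symmetry of such a diagram swaps $i$ and $j$. Therefore $\Gamma_\a=\Gamma_\ell=1$ and $\Fix(U)$ is a single flag. Every $X$-orbit of flags meets $\Fix(U)$, so $X$ is flag-transitive and $I\cup J=\Pi$.

The incidence graph has diameter $4$, so $X=P_IP_JP_IP_JP_I$. The Bruhat decomposition gives $W=W_IW_JW_IW_JW_I$, and the same holds with $I$ and $J$ interchanged. So in the coset graph of $(W;W_I,W_J)$, two vertices on the same side are at distance at most $4$. For $W$ of type $B_r$, this graph is the vertex-edge graph of the $r$-cube, so $r=2$. For type $F_4$ it is cubic with $96>1+6+24$ vertices on each side, which is impossible. In the remaining cases it is a cycle of length $12$ or $16$, which is also impossible. Thus $W$ has type $B_2$ and $\cQ$ is the building of $X$, which is classical. This contradicts the choice of $\cQ$.
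\end{proof}

\section{Proof of Theorem \ref{t:main}: Flag stabilizers of order prime to $p$}\label{s:triv}

By Propositions \ref{p:red} and \ref{p:syl}, we now have $R=1$ and $p\nmid z$. So $\varphi(g)=\omega$ for all $g\in X$ of order $p$, and $n=|X|_p$ divides $\omega$.

\begin{lem}
The prime $p$ is odd and $s,t\ge4$.
\end{lem}

\begin{proof}
Suppose $p=2$. By duality we may assume $s$ is even. An involution $g\in X$ fixes a point since $v$ is odd, so it fixes no line. Therefore it maps no point to a distinct collinear point, and $\varphi(g)=ST$ shows that it fixes exactly $S<Y$ points. Hence some line $m$ contains no fixed point, and $m$ is disjoint from $m^g$. Sending $x\in m$ to the point of $m$ collinear with $x^g$ defines a fixed-point-free involution on an odd number of points, which is absurd. Finally, if $\{s,t\}=\{3,5\}$ then $n$ divides $16$ or $24$, so $n=3$ and $X$ is not simple.
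\end{proof}

Let $X$ be defined over $\mathbb{F}_q$, where $q=p^f$, and let $\mathcal U$ be the set of long root elements. For $G_2(3^f)$ we also include the short root elements, so that $\mathcal U$ is always $G$-invariant. Put $\kappa=|\mathcal U|$. By \eqref{e:count}, $\kappa=j\omega'$, where $j$ is the number of $g\in\mathcal U$ with $\a^g\in\ell$. Write
\[
\omega=nh,\qquad \omega'=\omega+\e z,
\]
where $\e=1$ if $\omega=Y$ and $\e=-1$ otherwise. Then
\begin{equation}\label{e:jz}
\e jz=\kappa-nhj.
\end{equation}
Put $D=\gcd(z,Y)$ and $E=z/D$. Then $D\mid\omega$ and $p\nmid D$. Also $E\mid st$, and $st\equiv\omega-1\pmod z$. Thus
\begin{equation}\label{e:DE}
z=DE,\qquad D\mid h,\qquad E\mid nh-1.
\end{equation}
From $s,t\ge4$, $st<\omega\le ST$ and \eqref{e:hig}, we obtain
\begin{equation}\label{e:size}
\frac{z}{ST}\le\frac{8}{25},\qquad z^2>2\omega,\qquad \frac z\omega<n^{-1/3}+n^{-2/3}.
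\end{equation}

\subsection{Reduction to ${\rm L}_2(q)$}

\begin{lem}
We have $X={\rm L}_2(q)$.
\end{lem}

\begin{proof}
First note that $\kappa\ge\omega'\ge n/2$. The values of $\kappa$ are well known \cite{LS}. We have $\kappa<\frac32q^{2d-2}$ for ${\rm L}_d(q)$ and ${\rm U}_d(q)$, $\kappa=q^d-1$ for ${\rm PSp}_d(q)$, $\kappa=(q^2+1)(q^6-1)$ for $\Omega_7(q)$, and $\kappa<2q^{2d-6}$ for orthogonal groups of dimension $d\ge8$. For ${}^3D_4$, $F_4$, $E_6^{\pm}$, $E_7$, $E_8$ we have $\kappa<2q^a$ with $a=10,16,22,34,58$. As $q\ge3$, only ${\rm L}_2(q)$ and the following groups remain.
\[
\begin{array}{lcl}\hline
X&n&\kappa\\ \hline
{\rm PSp}_4(q)&q^4&n-1\\
G_2(q)&q^6&n-1\text{ or }2(n-1)\\
{\rm L}_4(q),\ {\rm U}_4(q)&q^6&(q^4-1)(q^2\pm q+1)\\
{\rm L}_3(q)&q^3&(q+1)(n-1)\\
{\rm U}_3(q),\ {}^2G_2(q)&q^3&(q-1)(n+1)\\ \hline
\end{array}
\]
By \eqref{e:jz}, $z/\omega=|1-\kappa/(nhj)|$. In the first two rows, either $jz\le2$ or $z/\omega>1/3$. In the third row, $z/\omega>2/q^2$ for every value of $hj$. All of these contradict \eqref{e:size}.

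In the last two rows, write $\kappa=(q+\eta)(n-\eta)$ with $\eta=\pm1$, and put $i=q+\eta-hj$. By \eqref{e:jz} and \eqref{e:DE},
\[
\e jz=ni-\eta(q+\eta),\qquad z\mid h\bigl(\eta(q+\eta)h-i\bigr).
\]
If $i=0$, then $z=h\le q+1$, contradicting $z^2>2\omega$. If $i\ge2$, then $z/\omega>1.8/q$. If $i\le-2$, then $\omega=ST$ and $z/\omega>2/(q+3)$. These contradict \eqref{e:size}, using its first inequality when $i\le-2$ and $q=3$. So $i=\pm1$.

If $i=\eta$, then $hj=q$. Since $p\nmid j$, we have $h=q$ and $j=1$. So $z=q^3-q-\eta$ divides $q^2+\eta q-1$, which is too small. If $(\eta,i)=(-1,1)$, then $h\le q-2$ and $q^3+q-1$ divides $(q-2)((q-1)h+1)$, which is again too small. Finally, if $(\eta,i)=(1,-1)$, then $h\mid q+2$ and $q^3+q+1$ divides $(q+2)((q+1)h+1)$. Here $\gcd(q+2,q^3+q+1)$ divides $9$, and it is $1$ unless $q\equiv1\pmod3$. As $(q+1)h+1\le q^2+3q+3$, we must have $q=7$ and $39\mid 8h+1$. This fails for $h=1,3,9$.
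\end{proof}

\subsection{The groups ${\rm L}_2(q)$}
Now $n=q$ and $\kappa=q^2-1$. Put $i=\e(q-hj)$. Then \eqref{e:jz} gives
\[
q=hj+\e i,\qquad jz=qi-\e,\qquad z=hi+\e l,\qquad\text{where } l=(i^2-1)/j\in\mathbb Z.
\]
In particular $i\ge1$. If $i=1$, then $z=h\le q+1$, contradicting $z^2>2\omega$. So $i\ge2$ and $l\ge1$. By \eqref{e:DE} we can write $h=Dh_0$ and $l=Dl_0$. Also $qh\equiv1$ and $qi\equiv\e$ modulo $E$. Hence, for some integer $m$,
\begin{equation}\label{e:L2}
E=h_0i+\e l_0,\qquad h=\e i+mE,\qquad \frac hj=\frac{hl}{i^2-1}>\Bigl(\frac hi\Bigr)^2\frac{l_0}{h_0}.
\end{equation}

\begin{lem}\label{l:plus}
We have $\e\ne1$.
\end{lem}

\begin{proof}
Suppose $\e=1$. Let $\nu$ be the number of $X$-orbits on flags, which divides $2f$. Comparing $\omega\omega'$ with $\nu|X:X_{\a,\ell}|$ shows that
\[
c:=\frac hj=\frac{\nu}{2|X_{\a,\ell}|}=\frac fk
\]
for some positive integer $k$. Since $E>i$, we have $m\ge0$.

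If $m=0$, then $h=i$ is prime to $j$, so $h\mid f$. Also $q=h(j+1)\le h^3$, so $h$ is a power of $p$ with $p^h\le h^3$. This forces $h=3$, $q=27$, $j=8$ and $z=10$, contradicting $z^2>2\omega$.

So $m\ge1$ and $h=ai+d$, where $a=mh_0+1$ and $d=ml_0$. Since $D$ divides $h$ and $i^2-1$, it divides $a^2-d^2$.

Suppose $a=d$. Then $m=1$, $l_0=a$, $h=a(i+1)$ and $j=(i-1)h_0/a^2$. As $a$ is prime to $h_0$, we have $i\ge a^2+1\ge5$. Moreover $q<i(i+1)$, so $y=st/z<q/i<i+1$. By \eqref{e:hig}, $y>(st)^{1/3}-1$ and $z<(y+1)(y+2)$. Hence $2i(i+1)\le hi<z<(i+2)(i+3)$, which is false for $i\ge5$.

Thus $a\ne d$. By \eqref{e:L2}, $c>a^2l_0/h_0$, so $c>4d$ and $c>a+1$. Hence $D\le|a^2-d^2|<c(c-2)$ and $h_0<c-2$. Since $i<h/2$, we obtain
\[
p^f=\frac{h^2}{c}+i<c(c-2)^4+\tfrac12c(c-2)^2,\qquad 4<c=f/k.
\]
This forces $p=3$ and $5\le c=f\le9$. Now $3^f=fj^2+i$ with $0<i<fj/2$, so $j=\lfloor(3^f/f)^{1/2}\rfloor$. For $f=5,\dots,9$, the pair $(j,i)$ is
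\[
(6,63),\quad(11,3),\quad(17,164),\quad(28,289),\quad(46,639).
\]
Only the second satisfies $i<fj/2$, and there $j\nmid i^2-1$.
\end{proof}

\begin{lem}\label{l:minus}
We have $\e\ne-1$.
\end{lem}

\begin{proof}
Suppose $\e=-1$, so $ST=qh$ and $jY=q^2-1$. If $X_\ell$ is a $p'$-group, then $q\mid T$ and $j(s-1)\equiv1\pmod q$. But $1<j(s-1)<jY/t\le q+1$, a contradiction. So $X_\ell$ contains elements of order $p$, and dually so does $X_\a$. In particular $j\ge4$.

No element of order $p$ fixes both a point and a line, and $X$ has two classes of such elements. So a Sylow $p$-subgroup of $X_\a$ corresponds to a nonzero additive subgroup of $\mathbb{F}_q$ whose nonzero elements lie in a single square class. It follows that $q=x^2$ is a square. This subgroup meets its multiple by a nonsquare trivially, so its order is at most $x$. Hence $x\mid S$, and dually $x\mid T$. Write $S=xS_1$, $T=xT_1$ and $\sigma=S_1+T_1$. Then
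\[
h=S_1T_1,\qquad z=x\sigma-2,\qquad Y=x^2h-x\sigma+2.
\]
Reducing $jY=x^4-1$ modulo $x$ gives $2j+1=\mu x$ with $\mu$ odd.

\emph{Case 1. $h\le4$.} By \eqref{e:DE}, $z$ divides $\sigma^2h(qh-1)$, so it divides $h(S_1-T_1)^2$. If $S_1\ne T_1$, this says that $3x-2\mid2$, $4x-2\mid12$ or $5x-2\mid36$, none of which holds for odd $x\ge3$. If $S_1=T_1=1$, then $Y$ divides $x^4+4$. If $S_1=T_1=2$, then $Y/2$ divides $4x^4+1$. As $Y\mid x^4-1$, we get $Y\mid10$, which is impossible.

\emph{Case 2. $\mu=1$.} Here $x\ge9$ and $Y=2(x+1)(x^2+1)$, so $\sigma=kx-2$ and $h=2x+2+k$ for some $k\ge1$. Since $(S_1-1)(T_1-1)=(2-k)x+k+5$ is non-negative, we have $k\le2$. If $k=2$, then $\sigma=10$ and $x=6$. If $k=1$, then $(S_1-2)(T_1-2)=11$, so $\sigma=16$ and $x=18$. But $x$ is odd.

\emph{Case 3. $\mu=3$.} Here $3x\equiv1\pmod j$, so $j\mid80$ and $x\in\{3,7,11,27\}$. Correspondingly, $st$ is $19$, $239$, $2\cdot457$ or $5\cdot2657$, written as products of primes. Each contradicts $s\le t^2$ or $t\le s^2$.

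\emph{Case 4. $\mu\ge5$ and $h\ge5$.} Since $j\ge(5x-1)/2$ and $Y\ge\frac{17}{25}\cdot5q$, the equation $jY=x^4-1$ forces $x\ge9$. Put $\lambda=z/\omega$. Then
\[
\frac{l_0}{h_0i}<\frac{i}{q+i}<\lambda<\frac{\sigma}{xh}\le\frac{2}{15}.
\]
In \eqref{e:L2} we have $mh_0\ge2$, since $h>0$, and $h/i>mh_0(1-\lambda)-1$. Therefore
\[
\frac{(1-2\lambda)^2}{2}<\frac hj=\frac{q+i}{j^2}<\frac{q}{(1-\lambda)j^2}.
\]
This gives $j^2<5x^2$, which is incompatible with $j\ge(5x-1)/2$.
\end{proof}

Lemmas \ref{l:plus} and \ref{l:minus} contradict each other, and the proof of Theorem \ref{t:main} is complete.

\section{Proof of Theorem \ref{t:rank}}\label{s:rank}

Suppose there are examples with degree or dimension $n\to\infty$. We pass to subsequences freely, and implied constants are independent of $n$ and of the field. Let $X$ be the socle and $(\a,\ell)$ a flag. By \cite[Theorem 1.3]{BPP}, a nontrivial automorphism fixes fewer than $v^{4/5}$ points unless $(s,t)=(2,4)$. Hence
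\begin{equation}\label{e:fpr}
|g^G|>v^{1/5}|g^G\cap G_\a|\qquad\text{for all }1\ne g\in G,
\end{equation}
and the dual bound holds for lines. We also have $S,T>v^{1/5}$.

\subsection{Alternating groups}
Since $|G_\a|\ge T$, we have $|G_\a|>|G|^{1/6}$. A subgroup of $S_n$ of minimal degree $m$ has order at most $\max\{n^{10n/m},2^{10n}\}$ by \cite[Theorem A]{KPS}. So $G_\a$ contains a nontrivial element of bounded support, and \eqref{e:fpr} gives $v=n^{O(1)}$. By \cite[Theorem 5.2A]{DM}, $G_\a$ contains $A_{n-r}$ with $r$ bounded. For a $3$-cycle, \eqref{e:fpr} now gives $v^{1/5}<1+o(1)$, which is absurd.

\subsection{Classical groups}
Let $X$ be defined over $\mathbb{F}_q$, in characteristic $p$, with natural module $V$. We identify subgroups of $X$ with their preimages in the quasisimple classical group, and we call $\dim[V,g]$ the \emph{support} of $g$. An element of bounded support has $|g^G|\le q^{O(n)}$.

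\emph{Step 1. One of $|X_\a|_{p'}$ and $|X_\ell|_{p'}$ is at least $q^{\delta n^2}$, for a fixed $\delta>0$.} Suppose that both are $q^{o(n^2)}$. Then so are $S_{p'}$ and $T_{p'}$, while $v\ge q^{n^2/5}$ and $S,T>q^{n^2/25}$. So $p^2$ divides $S$ and $T$, whence $z_p\le2$. Let $g$ be a long root element. If $g$ fixes a point, then $v^{1/5}<|g^G|$ by \eqref{e:fpr}. If it maps a point to a distinct collinear point, then $T\le|g^G|$ by flag-transitivity. Both are impossible, so $\varphi(g)=0$. Now $z\mid ST$ by \eqref{e:ben}. Hence $z\le2S_{p'}T_{p'}=q^{o(n^2)}$, a contradiction.

By duality, we may assume $|X_\a|_{p'}\ge q^{\delta n^2}$.

\emph{Step 2. We have $v\le q^{O(n)}$.} The group $H=X_\a/O_p(X_\a)$ acts faithfully on the direct sum of the composition factors of $V$. By Collins' modular version of Jordan's theorem \cite{Co}, it has a normal subgroup $FL_1\cdots L_k$ of index $n^{O(n)}$, where $F$ is an abelian $p'$-group and the $L_i$ are commuting quasisimple groups of Lie type in characteristic $p$. Let $r_i$ be the rank of $L_i$. Each $L_i/Z(L_i)$ has a cyclic $p'$-subgroup $C_i$ with $|L_i/Z(L_i)|\le|C_i|^{O(r_i)}$. The preimages of the $C_i$ generate an abelian $p'$-subgroup of $H$, and every such subgroup has order less than $|V|$. Therefore
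\[
q^{\delta n^2}\le|H|\le n^{O(n)}|V|^{O(\max r_i)}.
\]
So some $L_i$ is classical, with $n=O(r_i)$. Over the algebraic closure, $L_i$ then has boundedly many nontrivial composition factors on $V$, each of which is a twist of its natural module or of the dual \cite[Proposition 5.4.11]{KL}. Hence $L_i$ contains a noncentral $p'$-element of bounded support. This lifts to a $p'$-element of $X_\a$ with the same support, and \eqref{e:fpr} gives the claim.

\emph{Step 3. The contradiction.} Consider a quasisimple classical group of large dimension $d$. Its proper subgroups have index at least $q^{d/2}$ \cite[Table 5.2.A]{KL}. By the theorems of Aschbacher and Liebeck \cite[Theorems 1.2.1, 5.2.4]{KL}, a maximal subgroup of index $q^{O(d)}$ is either the stabilizer of a subspace of bounded dimension or codimension, or an orthogonal subgroup of a symplectic group in characteristic $2$. Each of these has a subgroup that acts as a quasisimple classical group of the same kind on one composition factor, of dimension $d-O(1)$, and trivially on the others. Here symplectic and orthogonal groups count as the same kind.

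Apply this to a maximal overgroup of $X_\a$, intersect $X_\a$ with the subgroup just described, pass to the large composition factor, and repeat. Each step divides the index by at least $q^{d/2}$, so by Step 2 the process stops after boundedly many steps. We obtain a subgroup of $X_\a$ that induces a classical group $X_1$ of the same kind as $X$ on a composition factor of dimension $n-O(1)$, and is trivial on the others. Choose a $p'$-element $g$ in this subgroup whose image $g_1\in X_1$ is noncentral of bounded support. Then $g$ and $g_1$ have the same eigenvalues other than $1$, so $|g^X|\le q^{O(1)}|g_1^{X_1}|$. Now \eqref{e:fpr} gives
\[
q^{n/10}\le v^{1/5}<q^{O(1)}|{\rm Out}(X)|,
\]
which is false for large $n$. This completes the proof of Theorem \ref{t:rank}.

\end{document}
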